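# The Approximation Threshold of Joint Admission Control and Downlink Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-antenna base station with a total power budget often cannot meet the signal-to-interference-plus-noise ratio (SINR) targets of all its users. Admitting as many users as possible has been known to be NP-hard since 2008, and the available algorithms carry no worst-case guarantee. We determine how well this problem can be approximated. If the users share one SINR target, or if all targets are at least 0 dB, the threshold is exactly $1/2$: a deterministic polynomial-time algorithm achieves the ratio $1/2-\varepsilon$ without violating any constraint, and achieving $1/2+\varepsilon$ is NP-hard. For every fixed common target $\gamma$, it is NP-hard to exceed $(1+\gamma)/(1+2\gamma)$ by any constant. For unequal targets that may be as small as $\gamma_{\min}$, the best ratio is $1/\log(1/\gamma_{\min})$ up to powers of $\log\log(1/\gamma_{\min})$. The algorithm rounds a convex relaxation built from the Lagrangian dual of the beamforming problem.

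## I. Introduction

Downlink beamforming under SINR constraints is tractable once the set of served users is fixed. Its Lagrangian dual is a power control problem in a virtual uplink, there is no duality gap, and a fixed point iteration finds the global solution [1]–[4].

In a congested cell the constraints are infeasible, and the base station (BS) must also decide whom to serve. Matskani, Sidiropoulos, Luo, and Tassiulas [5] formulated this task as maximizing the number of admitted users and proved it NP-hard. This leaves a basic question. What fraction of the optimal number can an efficient algorithm guarantee for arbitrary channels?

In a general interference network, admission control contains the maximum independent set problem [6], so no constant fraction can be guaranteed. We show that a single multi-antenna BS behaves differently, and we identify the constant.

### A. Prior Works

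The algorithms in [5] solve a semidefinite or second-order cone approximation and drop users one at a time. Later works treat coordinated multicell systems [7] and long-term admission [8]. These methods perform well in simulations. To our knowledge, however, neither a constant approximation ratio nor a constant-factor hardness result was known for the single-cell problem. The guarantee in [9] concerns a different task, the selection of nodes that form one virtual beam.

Under zero-forcing, user selection resembles A-optimal experimental design. Nikolov, Singh, and Tantipongpipat [10] analyzed proportional volume sampling for that problem and proved hardness within some constant factor. Our rounding for high targets uses their averaging argument. Related hardness results concern maximum-volume submatrices [11] and design under partition constraints [12]. These results do not decide our question, since optimal beamformers need not be zero-forcing and may serve many more users than there are antennas.

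### B. Our Contributions

- *A relaxation and a constant-ratio algorithm.* We maximize a concave function over dual feasible points and round the result. This gives the ratio $1/2-\varepsilon$ for any common target, and for unequal targets of at least 0 dB (Theorems 1 and 2). The main tool below 0 dB is an analogue of the Caro–Wei bound [13] for power-controlled symmetric interference systems.

- *Matching hardness.* For each fixed common target $\gamma$, the ratio $(1+\gamma)/(1+2\gamma)+\varepsilon$ is NP-hard to achieve (Theorem 3). Hence $1/2$ is optimal. The reduction follows the architecture of Feige's reduction for maximum coverage [14], with unitary matrices replacing partition systems.

- *Arbitrary targets.* For targets at least $\gamma_{\min}$, we achieve the ratio $\Omega(1/\log(1/\gamma_{\min}))$ as $\gamma_{\min}\to0$, and we prove this nearly optimal (Theorems 2 and 4). Thus some restriction on the targets is necessary for a constant ratio.

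### C. Organization

Section II states the problem. Sections III and IV develop the algorithm, and Section V gives the hardness results. The longer proofs are in the appendices.

We write $[n]=\{1,\dots,n\}$ and use $A^\dagger$, $\|A\|$, and $\|A\|_F$ for the conjugate transpose, spectral norm, and Frobenius norm. The principal submatrix indexed by $S$ is $A_S$, and $x^S=\prod_{k\in S}x_k$. Notation introduced in an appendix is local to it.

## II. System Model and Problem Formulation

### A. System Model

A BS with $N$ antennas has $K$ single-antenna users. User $k$ has channel $h_k\in\mathbb C^N\setminus\{0\}$, unit noise variance, and target $\gamma_k>0$. If the BS serves $S\subseteq[K]$ with beamformers $\{v_k\}$, then

$$
\mathrm{SINR}_k=\frac{|h_k^\dagger v_k|^2}{1+\sum_{j\in S\setminus\{k\}}|h_k^\dagger v_j|^2},\qquad k\in S.
$$

### B. Problem Formulation

Given a budget $P>0$, the problem of [5] is

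$$
\max_{S,\{v_k\}}\ |S|\quad\text{s.t.}\quad \mathrm{SINR}_k\ge\gamma_k\ \ (k\in S),\qquad \sum_{k\in S}\|v_k\|^2\le P. \tag{P}
$$

All data have rational real and imaginary parts. A set $S$ is *feasible* if suitable beamformers exist, and OPT denotes the optimal value. An algorithm has *ratio* $\rho$ if it always returns a feasible set of size at least $\rho\,\mathrm{OPT}$.

### C. The Virtual Uplink

For $p\in\mathbb R_+^K$, define

$$
\Sigma(p)=I+\sum_kp_kh_kh_k^\dagger,\qquad \ell_k(p)=p_kh_k^\dagger\Sigma(p)^{-1}h_k,\qquad w_k=\frac{\gamma_k}{1+\gamma_k}.
$$

The number $w_k$ is the effective bandwidth of Tse and Hanly [15]. The largest uplink SINR that a linear receiver can give user $k$ is

$$
s_k(p)=p_kh_k^\dagger\big(\Sigma(p)-p_kh_kh_k^\dagger\big)^{-1}h_k,
$$

and $\ell_k=s_k/(1+s_k)$. In particular, lowering the other users' powers cannot decrease $\ell_k$. If $H$ has columns $\sqrt{p_k}h_k$, the matrix inversion lemma gives

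$$
\ell_k=1-\big[(I+H^\dagger H)^{-1}\big]_{kk},\qquad \sum_k\ell_k=\operatorname{tr}(I-\Sigma(p)^{-1})\le\operatorname{rank}H. \tag{1}
$$

**Lemma 1** (uplink-downlink duality [1]–[3]). *A set $S$ is feasible if and only if some $p\ge0$ supported on $S$ satisfies $\sum_kp_k\le P$ and $\ell_k(p)\ge w_k$ for all $k\in S$.*

## III. A Convex Relaxation of (P)

Let $\kappa_k=\max\{\gamma_k,1\}$ and $\hat w_k=\min\{w_k,1/2\}$. Consider

$$
\begin{aligned}
\max_{x\ge0}\quad&V(x)=\operatorname{tr}(I-\Sigma(x)^{-1})\\
\text{s.t.}\quad&\hat w_k\Sigma(x)-x_kh_kh_k^\dagger\succeq0\quad(k\in[K]),\qquad \sum_k\kappa_kx_k\le P.
\end{aligned}\tag{R}
$$

The objective is concave and the constraints are convex. Each matrix constraint is a positive definite matrix minus a rank-one matrix, so it is equivalent to $\ell_k(x)\le\hat w_k$. These reversed SINR constraints describe dual feasibility in beamforming problems [3], [4], [16]. A rejected user satisfies its constraint with $x_k=0$, so (R) needs no binary variables.

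**Theorem 1.** *For every feasible set $S$, problem (R) has a feasible point $x$ with $V(x)=\sum_{k\in S}\hat w_k$.*

*Proof:* Take $p$ from Lemma 1 and set $x^0_k=p_k/\kappa_k$. Since $x^0\le p$, every $k\in S$ has $s_k(x^0)\ge s_k(p)/\kappa_k\ge\min\{\gamma_k,1\}$. Hence the compact set

$$
\{x:\ 0\le x\le x^0,\ \ \ell_k(x)\ge\hat w_k\text{ for all }k\in S\}
$$

is nonempty. Let $x$ minimize $\sum_kx_k$ over this set. If $\ell_k(x)>\hat w_k$ for some $k\in S$, we could lower $x_k$ without violating any constraint. Thus $\ell_k(x)=\hat w_k$ on $S$ and $\ell_k(x)=0$ elsewhere. The point $x$ is feasible for (R), and (1) gives its value. ∎

The feasible region of (R) is bounded and contains a cube of side $\min_k\min\{\hat w_k/\|h_k\|^2,\ P/(K\kappa_k)\}$. Also, $0\le\partial V/\partial x_k\le\|h_k\|^2$. The ellipsoid method [17] therefore finds, in polynomial time, a rational feasible point with

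$$
V(x)\ge(\mathrm{OPT}-1)\min_k\hat w_k. \tag{2}
$$

## IV. Proposed Relax-and-Round Algorithm

We round a solution of (R) in two ways, according to whether the targets are above or below 0 dB.

### A. Rounding for High Targets

**Lemma 2.** *Suppose that all $\gamma_k\ge1$ and that $x$ is a rational feasible point of (R). A feasible set of size $\lfloor V(x)\rfloor$ can be found in polynomial time.*

*Proof:* Assume $n=\lfloor V(x)\rfloor\ge1$, and let $G$ be the Gram matrix of the channels. If $\det G_S>0$, zero-forcing serves $S$ with power $f(S)/\det G_S$, where

$$
f(S)=\sum_{k\in S}\gamma_k\det G_{S\setminus\{k\}}.
$$

Let $e_j=\sum_{|S|=j}x^S\det G_S$. By the Cauchy–Binet formula, $e_j$ is the $j$-th elementary symmetric function of the eigenvalues $\lambda_i$ of $\Sigma(x)-I$. Thus $(e_j)$ is proportional to the distribution of a sum of independent Bernoulli variables with means $\lambda_i/(1+\lambda_i)$. This sum has mean $V(x)$. Such a distribution is unimodal, and each mode differs from the mean by less than one [18]. Hence $0<e_{n-1}\le e_n$. As in [10], it follows that

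$$
\sum_{|S|=n}x^Sf(S)\le\Big(\sum_k\gamma_kx_k\Big)e_{n-1}\le P\sum_{|S|=n}x^S\det G_S. \tag{3}
$$

We now decide the users one at a time. Restrict the first and last sums in (3) to the sets consistent with the decisions made so far. Including or excluding the next user splits both sums into nonnegative parts. At least one choice preserves the inequality with a positive right-hand side. At the end a single set remains, and it is feasible.

It remains to compute the restricted sums. Delete the excluded users, and let $D$ be diagonal with zeros at the included users and ones elsewhere. The two sums are the coefficients of $t^n\xi$ and $t^n\xi^0$ in

$$
\det\big(D+t\operatorname{diag}(x)(G+\xi\operatorname{diag}(\gamma))\big).
$$

They are obtained by interpolation. ∎

### B. Rounding for Low Targets

Zero-forcing serves at most $N$ users, which is insufficient for small targets. We instead fix the uplink receivers to $\Sigma(x)^{-1}h_k$. This makes the cross gains symmetric.

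A *symmetric system* consists of a finite set of users, numbers $m_k,n_k,c_k>0$, cross gains $A_{kl}=A_{lk}\ge0$ for $k\ne l$, and a budget $P>0$. A set $S$ is *admissible* if some $p\ge0$ supported on $S$ satisfies

$$
m_kp_k\ge n_k+\sum_{l\ne k}A_{kl}p_l\quad(k\in S),\qquad c^{\mathsf T}p\le P. \tag{4}
$$

For a vector $x>0$ with $c^{\mathsf T}x\le P$, define the *potential*

$$
\Psi=\sum_k\frac{m_kx_k}{J_k},\qquad J_k=n_k+m_kx_k+\sum_{l\ne k}A_{kl}x_l. \tag{5}
$$

Admitting user $j$ means imposing its constraint in (4) with equality and eliminating $p_j$. This Schur complement step gives

$$
\begin{gathered}
m_k'=m_k-\frac{A_{kj}^2}{m_j},\qquad A_{kl}'=A_{kl}+\frac{A_{kj}A_{jl}}{m_j},\qquad n_k'=n_k+\frac{A_{kj}n_j}{m_j},\\
c_k'=c_k+\frac{c_jA_{jk}}{m_j},\qquad P'=P-\frac{c_jn_j}{m_j}.
\end{gathered}\tag{6}
$$

The *reduced system* retains the users $k\neq j$ with $m_k'>0$. If $S'$ is admissible in it, then $S'\cup\{j\}$ is admissible in the original system.

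**Lemma 3.** *If $\Psi>1$, one can find in polynomial time a user $j$ and a number $\tau\in(0,1)$ with the following properties. The reduced system has $P'>0$, and the restriction $x'$ of $\tau x$ to its users satisfies*

$$
c'^{\mathsf T}x'\le P',\qquad \Psi'\ge\Psi-\frac{\Psi}{\Psi-1}.
$$

*Proof:* See Appendix A. ∎

The potential (5) plays the role of the sum $\sum_v1/(1+\deg v)$ in the Caro–Wei bound [13]. Rescaling $x$ after each choice resembles the barrier shift of Spielman and Srivastava [19].

**Lemma 4.** *Suppose that all $\gamma_k\le1$ and that $x$ is a rational feasible point of (R). Let $t=V(x)/(2\max_kw_k)$. A feasible set of size at least $t-\ln(1+t)-2$ can be found in polynomial time.*

*Proof:* Discard the users with $x_k=0$. Put $Z=\Sigma(x)^{-1}$ and $b_k=h_k^\dagger Zh_k$, and define

$$
m_k=b_k^2/\gamma_k,\qquad n_k=\|Zh_k\|^2,\qquad A_{kl}=|h_k^\dagger Zh_l|^2,\qquad c_k=1.
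$$

Then (4) says that the receivers $Zh_k$ meet the uplink targets. Every admissible set is therefore feasible by Lemma 1.

The identity $Z\Sigma(x)Z=Z$ gives $n_k+\sum_{l\ne k}A_{kl}x_l=b_k(1-\ell_k)$, where $\ell_k=\ell_k(x)\le w_k$. Since $\gamma_k\le1$,

$$
\frac{m_kx_k}{J_k}=\frac{\ell_k}{\gamma_k+(1-\gamma_k)\ell_k}\ge\frac{\ell_k}{\gamma_k+(1-\gamma_k)w_k}=\frac{\ell_k}{2w_k}.
$$

Thus the initial potential satisfies $\Psi_0\ge t$. The claim is trivial for $t<3$, so assume $t\ge3$.

Apply Lemma 3 repeatedly while $\Psi\ge3$. After each step, scale $x'$ up until $c'^{\mathsf T}x'=P'$, which cannot lower the potential. Let $\theta=\Psi/(\Psi-1)$ and $g(s)=s-\ln s$, which is increasing for $s\ge1$. We have $\Psi-\theta\ge3/2$ and

$$
g(\Psi)-g(\Psi-\theta)=\theta+\ln(1-\theta/\Psi)\le\theta-\theta/\Psi=1.
$$

So each admission lowers $g(\Psi)$ by at most one. At termination, $g(\Psi)<g(3)<2$. Hence at least $g(t)-2$ users are admitted.

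At every stage, the data in (6) are, up to sign, entries of a Schur complement of the initial matrix $\begin{bmatrix}\operatorname{diag}(m)-A&-n\\-c^{\mathsf T}&P\end{bmatrix}$, where $A$ has zero diagonal. The current $x$ is the multiple of a subvector of the initial $x$ that exhausts the budget. All numbers therefore have polynomial size. ∎

### C. Proposed Algorithm

**Algorithm 1** (all targets at least one, or all targets at most one).

1. Compute a rational feasible point $x$ of (R) satisfying (2).
2. If all $\gamma_k\ge1$, round $x$ by Lemma 2. Otherwise round it by Lemma 4.
3. Output the resulting set.

### D. Theoretical Guarantees

**Theorem 2.**

*(a) If all $\gamma_k\ge1$, Algorithm 1 admits at least $\mathrm{OPT}/2-1$ users.*

*(b) If all $\gamma_k\le1$, the rounding of Lemma 4 admits at least*

$$
\frac{\min_kw_k}{2\max_kw_k}\,\mathrm{OPT}-\ln(1+\mathrm{OPT})-3
$$

*users.*

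*(c) For every fixed $\varepsilon>0$, the ratio $1/2-\varepsilon$ is achievable in deterministic polynomial time whenever the targets are all equal or all at least one.*

*(d) If all targets are at least $\gamma_{\min}\in(0,1]$, the ratio $1/(10+5\log_2(1/\gamma_{\min}))$ is achievable in deterministic polynomial time.*

*Proof:* Parts (a) and (b) follow from (2), Lemmas 2 and 4, and the monotonicity of $t-\ln(1+t)$ for $t\ge0$.

The additive losses are at most $\varepsilon\,\mathrm{OPT}$ once OPT exceeds a constant $n_0(\varepsilon)$. We additionally test all sets of size at most $n_0(\varepsilon)$ and return the largest feasible set found. By Lemma 1 and (1), each test is a system of polynomial inequalities in a bounded number of real variables, so it takes polynomial time [20]. This proves (c).

For (d), group the targets into $[1,\infty)$ and the intervals $[2^{-i},2^{1-i})$, $i\ge1$. At most $2+\log_2(1/\gamma_{\min})$ groups are nonempty. In each bounded group, $\min w_k/\max w_k\ge1/2$. The preceding argument thus gives the ratio $1/5$ within every group. Subsets of feasible sets are feasible, so the best of the group solutions has the stated ratio. ∎

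## V. Hardness of Approximation

### A. A Common Target

**Theorem 3.** *Fix a rational $\gamma>0$ and $\varepsilon>0$. For instances with unit-norm channels, common target $\gamma$, and budget $P=\gamma N$, it is NP-hard to distinguish*

$$
\mathrm{OPT}\ge N\qquad\text{from}\qquad\mathrm{OPT}\le\Big(\frac{1+\gamma}{1+2\gamma}+2\varepsilon\Big)N.
$$

*Proof:* See Appendix B. ∎

The constant has a simple interpretation. Let $w=\gamma/(1+\gamma)$. In the large-system limit, each of $\alpha N$ users with random unit-norm channels needs power $\gamma/(1-\alpha w)$ [15]. The budget $\gamma N$ then supports the load $\alpha=1/(1+w)=(1+\gamma)/(1+2\gamma)$. Our reduction shows that beating this load is NP-hard even when $N$ orthogonal users exist.

Taking $\gamma$ large and using Theorem 2(c) gives the threshold.

**Corollary 1.** *Unless $\mathsf P=\mathsf{NP}$, the supremum of the ratios achievable in polynomial time for (P) with a common target is exactly $1/2$. The same holds for (P) with arbitrary targets of at least 0 dB.*

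### B. Unequal Targets

**Theorem 4.** *Assume $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Fix a sufficiently small $\gamma_{\min}>0$ and let $\Gamma=\ln(1/\gamma_{\min})$. Every polynomial-time algorithm for (P) with targets in $[\gamma_{\min},1]$ has ratio $O((\ln\Gamma)^5/\Gamma)$, with an absolute implied constant.*

*Proof:* See Appendix C. ∎

Together with Theorem 2(d), this shows that the best ratio is $\Gamma^{-1+o(1)}$.

## VI. Conclusion

Joint admission control and downlink beamforming has approximation threshold $1/2$ when the targets are equal or at least 0 dB. For general targets, a logarithmic loss in $1/\gamma_{\min}$ is sufficient and essentially necessary.

Two finer questions remain open. If the common target is a fixed constant $\gamma$ rather than part of the input, we only place the threshold in $[1/2,(1+\gamma)/(1+2\gamma)]$. For unequal targets, our bounds differ by a power of $\log\log(1/\gamma_{\min})$.

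## Appendix A: Proof of Lemma 3

Set $A_{kk}=m_k$, so that $J_k=n_k+\sum_lA_{kl}x_l$. Define

$$
y_k=\frac{m_kx_k}{J_k},\qquad \nu_k=\frac{n_k}{J_k},\qquad \alpha_{kj}=\frac{A_{kj}J_j}{m_jJ_k},\qquad \delta_j=\frac{c_jJ_j}{m_jP},
$$

$$
\eta=\sum_ky_k\nu_k,\qquad \theta=\frac{\Psi}{\Psi-1},\qquad L_j=\sum_ky_k\frac{\alpha_{kj}(1+\alpha_{jk})}{1+\alpha_{kj}}.
$$

Then $\sum_jy_j=\Psi$, $\sum_jy_j\alpha_{kj}=1-\nu_k$, and $\sum_jy_j\delta_j\le1$.

*1) Choice of the user.* For $a,b\ge0$,

$$
\frac{a(1+b)}{1+a}+\frac{b(1+a)}{1+b}=a+b-\frac{(a-b)^2}{(1+a)(1+b)}\le a+b.
$$

Pairing the terms $(k,j)$ and $(j,k)$ yields

$$
\sum_jy_jL_j\le\sum_{j,k}y_jy_k\alpha_{kj}=\Psi-\eta.
$$

Therefore $\sum_jy_j\big(L_j+\delta_j(\eta+\theta)\big)\le\Psi+\theta=\theta\Psi$. Hence some $j$ satisfies

$$
L_j+\delta_j\eta\le\theta(1-\delta_j). \tag{7}
$$

Since $L_j\ge y_j>0$, we have $\delta_j<1$. Choose this $j$ and set $\tau=1-\delta_j$.

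*2) The budget.* We have $P'\ge P-\delta_jP>0$. Also, by (6),

$$
c'^{\mathsf T}x'\le\tau P+\frac{c_j(J_j-n_j)}{m_j}=P'.
$$

*3) The potential.* For a retained user $k$, (6) gives

$$
J_k'\le n_k+\tau(J_k-n_k)+\frac{A_{kj}J_j}{m_j}=J_k(\tau+\delta_j\nu_k+\alpha_{kj}).
$$

Since $m_k'=m_k(1-\alpha_{kj}\alpha_{jk})$, its new contribution to the potential satisfies

$$
y_k'\ge y_k\frac{\tau(1-\alpha_{kj}\alpha_{jk})}{\tau+\delta_j\nu_k+\alpha_{kj}}.
$$

For the removed users, including $j$, we have $\alpha_{kj}\alpha_{jk}\ge1$, so the same bound holds with $y_k'=0$. The denominator is at least $\tau(1+\alpha_{kj})$. Thus, for every $k$,

$$
y_k-y_k'\le y_k\frac{\delta_j\nu_k+\alpha_{kj}+\tau\alpha_{kj}\alpha_{jk}}{\tau+\delta_j\nu_k+\alpha_{kj}}
\le\frac{y_k}{\tau}\Big(\delta_j\nu_k+\frac{\alpha_{kj}(1+\alpha_{jk})}{1+\alpha_{kj}}\Big).
$$

Summing over $k$ and using (7) gives $\Psi-\Psi'\le\theta$. ∎

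## Appendix B: Proof of Theorem 3

Put $w=\gamma/(1+\gamma)$ and $\bar p=\gamma/\varepsilon$. The proof uses constants $q$, $\delta$, $\eta$, and $d$, chosen in this order.

### A. Smooth Label Cover

A Label Cover instance is a biregular bipartite graph on $\mathcal U\cup\mathcal V$ with a map $\pi_e:[L]\to[M]$ on each edge. A labeling satisfies $e=(u,v)$ if $\pi_e$ sends the label of $v\in\mathcal V$ to the label of $u\in\mathcal U$. For every $\delta>0$, it is NP-hard to distinguish fully satisfiable instances from those in which every labeling satisfies at most a $\delta$ fraction of the edges. The degrees and label sets depend only on $\delta$ [14], [21].

We may also assume *smoothness*: for every $v\in\mathcal V$ and $a\ne a'$, at most a $\delta$ fraction of the edges at $v$ have $\pi_e(a)=\pi_e(a')$.

This follows by Khot's padding method [22]. Replace $\mathcal V$ by $\mathcal V^J$, where $J=\lceil1/\delta\rceil$, with tuples as labels. Join $(v_1,\dots,v_J)$ to each tuple obtained by replacing one $v_i$ with a neighbor. The new map applies the old map in position $i$ and the identity elsewhere. Two distinct labels can collide for at most one $i$, which gives smoothness. Fixing $i$ and the other entries partitions the new edges into copies of the old graph, and a satisfied new edge gives a satisfied old edge in position $i$. Hence the gap is preserved.

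### B. Construction and Completeness

A *block* is a tuple $r=(u,e_1,\dots,e_q)$, where $e_1,\dots,e_q$ are edges at $u\in\mathcal U$, with repetition allowed. It has $q$ *slots* $s=(r,i)$. Slot $s$ inherits the map $\pi_s=\pi_{e_i}$ and belongs to the endpoint of $e_i$ in $\mathcal V$. Every edge occurs in equally many slots, so every $v\in\mathcal V$ has the same number $\Delta$ of slots.

Let $D=qd$ and $F=\Delta d$. Give each block its own $D$ antennas. Counting slots shows that $N=F|\mathcal V|$. We use two families of unitary matrices.

- For each block $r$ and $b\in[M]$, the $D\times D$ matrix $U_{r,b}$ has columns indexed by $(s,j)$, where $s$ is a slot of $r$ and $j\in[d]$. We view its columns as vectors in $\mathbb C^N$ supported on the antennas of $r$.
- For each $v\in\mathcal V$ and $a\in[L]$, the $F\times F$ matrix $W_{v,a}$ has rows indexed by $(s,j)$, where $s$ is a slot of $v$ and $j\in[d]$.

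There is one user for each $(v,a,i)\in\mathcal V\times[L]\times[F]$. Writing $r(s)$ for the block of $s$, its channel is

$$
h_{v,a,i}=\sum_{s\text{ of }v}\ \sum_{j\in[d]}[W_{v,a}]_{(s,j),i}\ U_{r(s),\pi_s(a)}\,\mathbf e_{(s,j)}. \tag{8}
$$

Two slots of $v$ in the same block come from the same edge, since the graph is simple. The vectors combined in (8) are therefore orthonormal, and $\|h_{v,a,i}\|=1$.

Suppose that a labeling satisfies all edges. Admit the $N$ users $(v,a,i)$ for which $a$ is the label of $v$. In each block, all slots then use the same matrix $U_{r,b}$. The admitted channels form an orthonormal basis, so power $\gamma N$ suffices.

### C. Choice of the Unitary Matrices

For $p\in[0,\bar p]^K$, let $H$ have columns $\sqrt{p_k}h_k$. Write

$$
H=\sum_{r,b}X_{r,b},\qquad X_{r,b}=U_{r,b}C_{r,b}.
$$

Here $C_{r,b}$ is $D\times K$. Its entry in row $(s,j)$ and column $(v,a,i)$ is $\sqrt{p_{v,a,i}}\,[W_{v,a}]_{(s,j),i}$ if $s$ belongs to $v$ and $\pi_s(a)=b$, and is zero otherwise.

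Stack all $C_{r,b}$ into $C$, and put $O=C^\dagger C-\operatorname{diag}(p)$. The matrix $O$ is block diagonal, with one diagonal block $O_v$ for each $v$. Its nonzero entries only connect users with different labels $a\ne a'$.

Let $R=(I+HH^\dagger)^{-1}$ and $E=(I+H^\dagger H)^{-1}$. Write $\operatorname{tr}_r$ for the trace over the antennas of $r$, and define

$$
z_r=\frac{\operatorname{tr}_rR}{D},\qquad \mu_{r,b}=\frac{\operatorname{tr}(X_{r,b}H^\dagger R)}{D},\qquad y_{r,b}=\frac{\operatorname{tr}(C_{r,b}EC_{r,b}^\dagger)}{D},\qquad \tau_{r,b}=\frac{\|C_{r,b}\|_F^2}{D}.
$$

We also need the following power averages, where $e$ is an edge at $v$:

$$
t_{v,a}=\frac1F\sum_ip_{v,a,i},\qquad T_v=\sum_at_{v,a},\qquad t_{e,b}=\sum_{a:\,\pi_e(a)=b}t_{v,a},\qquad \bar\tau_{r,b}=\frac1q\sum_{i=1}^qt_{e_i,b}.
$$

**Lemma 5.** *Fix $q,\delta,\bar p$, and $\eta\in(0,1)$. For some constant $d$, unitary matrices with rational real and imaginary parts can be chosen in deterministic polynomial time so that, for all $p\in[0,\bar p]^K$ and all $r,b,v$,*

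$$
|\mu_{r,b}-z_ry_{r,b}-\mu_{r,b}^2|\le\eta,\qquad \tau_{r,b}\le\bar\tau_{r,b}+\eta,\qquad \frac{\|O_v\|_F^2}{F}\le\delta T_v^2+\eta. \tag{9}
$$

*Proof:* We compute means for random matrices, obtain uniformity in $p$, and then remove the randomness.

*1) Means.* Fix $p$, and let all the unitary matrices be independent and Haar distributed. Each column of $W_{v,a}$ has covariance $I/F$, so $\mathbb E\tau_{r,b}=\bar\tau_{r,b}$.

For $a\ne a'$, smoothness shows that the columns $(v,a,i)$ and $(v,a',i')$ of $C$ share at most $\delta F$ positions. Their inner product has mean squared modulus at most $\delta p_{v,a,i}p_{v,a',i'}/F$. Hence $\mathbb E\|O_v\|_F^2/F\le\delta T_v^2$.

For the first quantity in (9), we use the standard Schwinger–Dyson argument for Haar measure (see, e.g., [23]). Write $X=X_{r,b}$ and $Y=H^\dagger R$. Replace $U_{r,b}$ by $e^{tA}U_{r,b}$, where $A$ is skew-Hermitian and supported on the antennas of $r$. At $t=0$,

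$$
\dot H=AX,\qquad \dot H^\dagger=-X^\dagger A,\qquad \dot Y=-EX^\dagger AR-YAXY.
$$

The distribution does not depend on $t$. Differentiating $\mathbb E[XY]$ gives

$$
\mathbb E\big[AXY-XEX^\dagger AR-XYAXY\big]=0.
$$

This identity is complex-linear in $A$, so it also holds for $A=\mathbf e_i\mathbf e_j^\dagger$, where $i,j$ are antennas of $r$. Take its $(i,j)$ entry, sum over $i,j$, and divide by $D^2$. The result is

$$
\mathbb E[\mu_{r,b}-z_ry_{r,b}-\mu_{r,b}^2]=0.
$$

*2) Uniformity.* Implied constants below are independent of $d$ and of the instance. For each fixed $a$, the columns $(v,a,i)$ of $C$ are orthogonal. Hence $\|C\|^2\le L\bar p$ and $\|H\|^2\le ML\bar p$.

In $R$ and $E$, replace the function $1/(1+t)$ by a polynomial approximation on $[0,ML\bar p]$. Constant degree suffices to change $\mu_{r,b}-z_ry_{r,b}-\mu_{r,b}^2$ by at most $\eta/8$, for all powers and all unitary matrices.

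Join each block to the vertices that own its slots. This incidence graph has bounded degree. After the replacement, each of the three quantities from step 1 depends only on the matrices and powers in a ball of constant radius. It is a fixed polynomial in normalized traces of products of $O(1)$ matrices, each of size $O(d)$ and norm $O(1)$. It is therefore $O(d^{-1/2})$-Lipschitz in the unitary matrices, in Frobenius norm. It is also $O(1)$-Lipschitz in the $O(d)$ relevant numbers $\sqrt{p_k}$, in maximum norm.

We use the concentration inequality in [24, Appendix]: a real $\Lambda$-Lipschitz function of independent Haar unitary matrices of sizes at least $d$ exceeds its mean by $t$ with probability at most $\exp(-dt^2/(12\Lambda^2))$. Apply it to the real and imaginary parts and their negatives. A fixed deviation then has probability $e^{-\Omega(d^2)}$. A sufficiently fine net of the relevant powers has $e^{O(d)}$ points. Thus, for any one ball, with probability tending to one as $d\to\infty$, the modified quantities are within $\eta/4$ of their means for all $p$ simultaneously.

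*3) Removing randomness.* Greedily color the incidence graph with a constant number of colors so that distinct nodes in any such ball have different colors. Use separate colors for blocks and vertices. Draw an independent tuple of Haar matrices for each color, and use it at all nodes of that color. Within each ball, the joint distribution is the same as in step 2.

Over all instances, there are only constantly many colored balls up to isomorphism, including their maps and slot orderings. This number does not depend on $d$. For large $d$, some table of matrices indexed by colors therefore satisfies (9), with $\eta/2$ in place of $\eta$, on every instance.

Unitary matrices with rational real and imaginary parts are dense, by the Cayley transform. By the Lipschitz bounds, a sufficiently close rational table satisfies (9). This table has constant size and is built into the reduction. ∎

### D. Soundness

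Suppose that every labeling satisfies at most a $\delta$ fraction of the edges. Let $S$ be feasible, with powers $p$ from Lemma 1. Switch off the users with $p_k>\bar p$, of whom there are at most $\varepsilon N$. The remaining set $S'$ still has $\ell_k\ge w$, and (9) applies. By (1), $|S'|\le N/w$.

*1) The power is spread over many bases.* The channels of the users at $v$ lie in a space of dimension at most $\Delta D$. Switching off all other users and applying (1) shows that at most $\Delta D/w$ of them belong to $S'$. Hence

$$
T_v\le T:=\bar pq/w.
$$

The average of $T_v$ over $v$ is $\sum_kp_k/N\le\gamma$. Below, $\mathbb E_e$, $\mathbb E_u$, and $\mathbb E_r$ denote uniform averages. Smoothness gives

$$
\mathbb E_e\sum_bt_{e,b}^2\le\bar p\gamma+\delta T^2.
$$

Let $\sigma_{u,b}$ be the average of $t_{e,b}$ over the edges at $u$, so that $\sum_b\sigma_{u,b}\le T$. Label $u$ by a maximizer of $\sigma_{u,b}$. Label $v$ randomly, giving each $a$ probability at least $t_{v,a}/T$. The expected fraction of satisfied edges is at least $\mathbb E_u\max_b\sigma_{u,b}/T$. This is at most $\delta$, so $\mathbb E_u\sum_b\sigma_{u,b}^2\le\delta T^2$.

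Given $u$, the edges of a random block are independent. Therefore

$$
\mathbb E_r\sum_b\bar\tau_{r,b}^2=\frac1q\,\mathbb E_e\sum_bt_{e,b}^2+\Big(1-\frac1q\Big)\mathbb E_u\sum_b\sigma_{u,b}^2\le\frac{\bar p\gamma}{q}+\delta T^2. \tag{10}
$$

*2) A bound for each block.* Since $\|H^\dagger R\|\le1/2$ and $\operatorname{rank}X_{r,b}\le D$, we have $|\mu_{r,b}|\le\sqrt{\tau_{r,b}}/2$. Also, $0\le z_r\le1$ and $0\le y_{r,b}\le\tau_{r,b}$.

If $\tau_{r,b}\le1$, then (9) gives $|\mu_{r,b}|\le\tau_{r,b}+|\mu_{r,b}|/2+\eta$. If $\tau_{r,b}>1$, then $|\mu_{r,b}|\le\tau_{r,b}$. In both cases,

$$
|\mu_{r,b}|\le2\bar\tau_{r,b}+4\eta.
$$

Let $y_r=\sum_by_{r,b}$. Because $HH^\dagger R=I-R$, we have $\sum_b\mu_{r,b}=1-z_r$. Summing the first inequality of (9) over $b$ gives

$$
1-z_r\le z_ry_r+\epsilon_r,\qquad \epsilon_r:=8\sum_b\bar\tau_{r,b}^2+33M\eta.
$$

Thus $z_r\ge(1-\epsilon_r)/(1+y_r)$, which implies

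$$
1-z_r\le\frac{y_r}{1+y_r}+\epsilon_r. \tag{11}
$$

*3) Summation.* By (1), $E_{kk}\le1-w$ for $k\in S'$. The matrix $O$ is supported on $S'\times S'$, and $\|E_{S'}\|_F^2\le|S'|\le N/w$. Using $(1-w)\gamma=w$ and the last inequality of (9),

$$
\mathbb E_ry_r=\frac1N\Big(\sum_kp_kE_{kk}+\operatorname{tr}(EO)\Big)\le w+\sqrt{\frac{\delta T^2+\eta}{w}}.
$$

The function $y/(1+y)$ is concave, increasing, and 1-Lipschitz for $y\ge0$. Combining (1), (10), and (11) yields

$$
\frac{w|S'|}{N}\le\mathbb E_r(1-z_r)\le\frac{w}{1+w}+\sqrt{\frac{\delta T^2+\eta}{w}}+\frac{8\bar p\gamma}{q}+8\delta T^2+33M\eta.
$$

Choose $q$ large, which fixes $T$. Then choose $\delta$ small, which fixes $M$, and then $\eta$ small. The last four terms can thus be made to total at most $\varepsilon w$. We conclude that $|S|\le(1/(1+w)+2\varepsilon)N$, as claimed. ∎

## Appendix C: Proof of Theorem 4

We use Chan's theorem [25] in the following form. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, for every sufficiently large $\Delta$, any polynomial-time algorithm for maximum independent set in graphs of degree at most $\Delta$ has ratio $O((\log\Delta)^4/\Delta)$.

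### A. A Rank Bound

**Lemma 6.** *Fix uplink powers $p$, and let $Q$ be a set of users with $\ell_k(p)\ge w>0$. Let $\Sigma_0$ be $I$ plus the terms $p_jh_jh_j^\dagger$ of some users outside $Q$. Suppose that $\sqrt{p_k}h_k=f_k+g_k$ for $k\in Q$, where $f_k^\dagger\Sigma_0^{-1}f_k\le w/2$ and the $g_k$ span at most $d$ dimensions. Then $|Q|\le2d/w$.*

*Proof:* Let $H$ have columns $\sqrt{p_k}h_k$ for $k\in Q$, and put $Y=H^\dagger\Sigma_0^{-1}H$. Switching off the users that appear in neither $Q$ nor $\Sigma_0$ shows that $w|Q|\le\operatorname{tr}(Y(I+Y)^{-1})$.

Let $\Pi$ project onto the kernel of the matrix with columns $g_k$. This kernel has codimension at most $d$. Since $Y(I+Y)^{-1}$ is dominated by both $I$ and $Y$,

$$
w|Q|\le d+\operatorname{tr}(\Pi Y\Pi)\le d+\sum_{k\in Q}f_k^\dagger\Sigma_0^{-1}f_k\le d+\frac{w|Q|}{2}.\qquad∎
$$

### B. The Reduction

Take a graph on $\mathcal V$ with degree at most $\Delta$ and independence number $\alpha\ge|\mathcal V|/(\Delta+1)$. Find a proper coloring $\chi:\mathcal V\to\{0,\dots,\Delta\}$, and set

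$$
B=5\Delta^2(\Delta+1),\qquad n=B^\Delta,\qquad d_v=B^{\chi(v)},\qquad w_v=\frac{d_v}{2n},\qquad P=n|\mathcal V|.
$$

Give $v$ its own antennas, with unit vectors $\mathbf e_{v,a}$ for $a\in[d_v]$. Let $\mathcal L_v$ be the space spanned by the antennas of its neighbors of smaller color. Its dimension satisfies $d_v^-\le\Delta d_v/B$.

Let $g_{v,a}=(1,a,\dots,a^{d_v^--1})\in\mathcal L_v$, with $g_{v,a}=0$ if $d_v^-=0$. Any $d_v^-$ of these vectors form a basis of $\mathcal L_v$. The inverses of these Vandermonde matrices have norm at most a constant $c=c(\Delta)$. Choose an integer $\Lambda$ of polynomial size with $\Lambda^2\ge4n(4n+1)c^2P$.

For each $v$ and $a\in[d_v]$, create $n/d_v$ users with channel $h_{v,a}=\mathbf e_{v,a}+\Lambda g_{v,a}$ and target $w_v/(1-w_v)$. Each vertex has $n$ users, and all targets lie in $[1/(2n),1]$.

*1) From independent sets to users.* Admit all users of an independent set, with uplink powers $2w_v\le1$ and receivers $\mathbf e_{v,a}$. Each user receives interference only from its $n/d_v-1$ copies. Its SINR is $2w_v/(2-2w_v)$, which equals its target. Thus $\mathrm{OPT}\ge n\alpha$.

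*2) From users to independent sets.* Let $S$ be feasible, with powers from Lemma 1. Call $v$ *heavy* if $S$ contains more than $5\Delta n/B$ of its users. We claim that the heavy vertices form an independent set.

Let $v$ be heavy, and let $u$ be a neighbor of smaller color. By Lemma 6 with $\Sigma_0=I$, at most $2d_v^-/w_v\le4\Delta n/B$ admitted users of $v$ have power at most $w_v/2$. So more than $\Delta n/B\ge d_v^-n/d_v$ of them have power above $w_v/2\ge1/(4n)$. Choose $d_v^-$ of these with distinct indices $a$, and form $\Sigma_0$ from them.

Every unit vector $\xi\in\mathcal L_v$ can be written, using the chosen indices, as

$$
\xi=\sum_a\beta_ag_{v,a}=\frac1\Lambda\sum_a\beta_a(h_{v,a}-\mathbf e_{v,a}),\qquad\|\beta\|\le c.
$$

The number $\xi^\dagger\Sigma_0^{-1}\xi$ is the least squared norm of coefficients representing $\xi$ by the standard basis and the chosen vectors $\sqrt{p_k}h_k$. Hence

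$$
\xi^\dagger\Sigma_0^{-1}\xi\le\frac{(4n+1)c^2}{\Lambda^2}\le\frac1{4nP}.
$$

Now apply Lemma 6 to the admitted users of $u$, with $f_k=\sqrt{p_k}\,\mathbf e_{u,a}\in\mathcal L_v$. Its hypothesis holds because $p_k\le P$ and $1/(4n)\le w_u/2$. So $u$ has at most $4\Delta n/B$ admitted users and is not heavy. This proves the claim.

*3) The ratio.* The vertices that are not heavy contribute at most $5\Delta n|\mathcal V|/B\le n\alpha/\Delta$ users. If $|S|\ge\rho\,\mathrm{OPT}$, there are therefore at least $(\rho-1/\Delta)\alpha$ heavy vertices. Chan's theorem gives $\rho=O((\log\Delta)^4/\Delta)$. Finally, take the largest $\Delta$ with $2B^\Delta\le1/\gamma_{\min}$. Then $\Delta=\Theta(\Gamma/\ln\Gamma)$, and the theorem follows. ∎
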